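\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbf P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}{\leftrightarrow}

\title{\textsc{Growth, cost, and counterexamples for unimodular percolation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Angel and Hutchcroft found a bounded degree unimodular random graph that percolates at criticality, and a nonamenable one with $p_c=p_u$. We study where such examples can occur. Every transitive graph of superlinear polynomial growth is roughly isometric to an example of the first kind, and no transitive graph of exponential growth is. An ergodic bounded degree unimodular random graph has a bounded degree rewiring with $p_c=p_u$ if and only if it has cost one. Examples of the second kind also arise by subdividing edges in the product of a tree with $\Z^2$.
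\end{abstract}

\section{Introduction}

Let $G$ be an infinite, connected, locally finite graph. \textbf{Bernoulli bond percolation} on $G$ is the random subgraph $G[p]$ that retains each edge independently with probability $p$. Retained edges are called \textbf{open}, and the components of $G[p]$ are called \textbf{clusters}. The \textbf{critical parameter} $p_c(G)$ and the \textbf{uniqueness threshold} $p_u(G)$ are the infima of the values of $p$ for which $G[p]$ almost surely has, respectively, at least one and exactly one infinite cluster. A bounded degree graph is \textbf{nonamenable} if, for some $c>0$, at least $c|K|$ edges leave each finite set of vertices $K$.

Benjamini and Schramm \cite{BS} conjectured that a quasi-transitive graph with $p_c<1$ has no infinite cluster at $p_c$, and that a nonamenable quasi-transitive graph has $p_c<p_u$. The first conjecture was proved for nonamenable unimodular graphs by Benjamini, Lyons, Peres, and Schramm \cite{BLPS}, and for graphs of exponential growth by Hutchcroft \cite{H16}. Two recent preprints \cite{OA1,OA2} prove both conjectures in full; our proofs do not use them.

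Aldous and Lyons \cite{AL} carried much of the theory, including the theorem of \cite{BLPS}, over to unimodular random rooted graphs. Angel and Hutchcroft \cite{AH} then showed that both conjectures fail in that class, even with bounded degrees. Their two examples are purpose-built from trees of tori. This leaves the question of which large-scale geometries can support a counterexample, and in particular whether one can resemble a transitive graph.

In this paper we give general constructions together with matching obstructions. For percolation at criticality, the relevant quantity is volume growth.

\begin{theorem}\label{thm:critical}
Let $G$ be a transitive graph.
\begin{enumerate}
\item Suppose that $G$ has polynomial growth and that $p_c(G)<q<1$. There exists $M$ such that, for every $\eps>0$, an invariant random set of edges of density at most $\eps$ can be subdivided into paths of length $M$ so that the resulting graph $H$ has $p_c(H)=q$ and $H[q]$ has an infinite cluster, almost surely.
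\item Suppose that $G$ has exponential growth. If $(H,\rho)$ is a bounded degree unimodular random rooted graph that is almost surely roughly isometric to $G$, then $H[p_c(H)]$ almost surely has no infinite cluster.
\end{enumerate}
\end{theorem}

Thus a transitive graph that has $p_c<1$ and is not of intermediate growth is roughly isometric to a counterexample if and only if its growth is polynomial. Taking $G=\Z^2$ gives a planar counterexample of quadratic growth. Part 2 shows that the theorem of \cite{H16} survives rough isometries within the unimodular class.

For the equality $p_c=p_u$, the relevant quantity is cost. A \textbf{rewiring} of $(G,\rho)$ is a random connected graph $H$ on the vertex set of $G$ such that $(G,H,\rho)$ satisfies the mass-transport principle. The \textbf{cost} of $(G,\rho)$ is the infimum of $\frac12\mathbb E\deg_H(\rho)$ over all rewirings. It is at least one, and for a Cayley graph it equals the cost of the group \cite{Gab}. We call $q\in(0,1)$ \textbf{uniformly subcritical} if
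\[
\psi_q(r):=\operatorname*{ess\,sup}\sum_{y\,:\,d(\rho,y)>r}\bP_q(\rho\lr y)\longrightarrow0\qquad\text{as }r\to\infty,
\]
where $\bP_q$ is the law of $G[q]$ given $G$. This holds for $q<1/D$ if degrees are at most $D$, and for every $q<p_c(G)$ if $G$ is transitive \cite{DCT}.

\begin{theorem}\label{thm:cost}
Let $(G,\rho)$ be an ergodic, bounded degree unimodular random rooted graph. The following are equivalent.
\begin{enumerate}
\item[(i)] $(G,\rho)$ has cost one.
\item[(ii)] $(G,\rho)$ has a bounded degree rewiring $H$ with $p_c(H)=p_u(H)$ almost surely.
\item[(iii)] For every uniformly subcritical $q$ and every $\eps>0$, there is a bounded degree rewiring $H\supseteq G$, in which $\rho$ meets a new edge with probability at most $\eps$, such that $p_c(H)=p_u(H)=q$ almost surely.
\end{enumerate}
\end{theorem}

Adding edges of bounded degree preserves nonamenability. Every Cayley graph of a nonamenable group of cost one therefore becomes a counterexample to the second conjecture after arbitrarily few edges are added. This applies to products of two infinite groups when one factor is nonamenable \cite{Gab}, and to all infinite Kazhdan groups \cite{HPete}, including the hyperbolic ones. The implication (ii)$\Rightarrow$(i) is essentially due to Lyons \cite{Lyons}; what is new is the converse.

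The edges added in Theorem \ref{thm:cost} may be arbitrarily long. For many products, subdivision alone is enough.

\begin{theorem}\label{thm:product}
Let $X$ be a unimodular transitive graph, let $Y$ be an amenable Cayley graph, and let $p_c(Y)<q<1$. An invariant random set of edges of $X\times Y$ can be subdivided into paths of a fixed length so that the resulting graph has $p_c=p_u=q$ almost surely.
\end{theorem}

When $X$ is nonamenable, so is the resulting graph. Two questions are not settled here. Theorem \ref{thm:critical} says nothing about intermediate growth, and we do not characterise the transitive graphs that are roughly isometric to a unimodular random graph with $p_c=p_u<1$.

Several ingredients come from earlier work. Joining two supercritical regions by many long paths in order to fix a threshold is the mechanism of \cite{AH}, and is a relative of the relay networks of Moore and Shannon \cite{MS}. Invariant hierarchies of annuli in $\Z^d$ appear in \cite{BHS}. The proof of Theorem \ref{thm:critical}(2) plays subcritical decay against volume growth, as in \cite{H16}, although the finite susceptibility used there is unavailable for unimodular random graphs \cite{BPT}. The proof of Theorem \ref{thm:cost} adapts Elias's iterated parity checks \cite{Elias}, and that of Theorem \ref{thm:product} uses defect planes of the kind studied in \cite{NW}.

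\section{Basic tools}

\subsection{Unimodularity and subdivision}

We refer to \cite{AL} for unimodular random rooted graphs, and to \cite{Grimmett} for the Harris and BK inequalities and Russo's formula. Graphs are infinite, connected, and locally finite unless stated otherwise, and $B(A,r)$ denotes the set of vertices within distance $r$ of $A$. A random structure on $(G,\rho)$ is \textbf{invariant} if the decorated graph is unimodular. The \textbf{density} of an invariant set of vertices is the probability that it contains $\rho$, and that of a set of edges is the probability that it meets $\rho$. We use the following results of \cite[Sections 6 and 8]{AL}, valid for ergodic unimodular random rooted graphs of finite expected degree.
\begin{itemize}
\item If the graph is not invariantly amenable, then it has no infinite cluster at $p_c$.
\item If it is invariantly amenable, then every invariant insertion-tolerant percolation has at most one infinite cluster. The graph is also \textbf{hyperfinite}: it has invariant partitions into finite sets for which the edges between different parts have arbitrarily small density.
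\end{itemize}

Suppose that an invariant set of edges of a bounded degree unimodular graph is subdivided into paths of length $M$. After biasing the root, the result is unimodular \cite[Section 2.2]{AH}, and it is roughly isometric to the original graph. We call the subdivided edges \textbf{weak} and the others \textbf{strong}. Percolation with parameter $p$ is then equivalent to percolation on the original graph in which strong edges are open with probability $p$ and weak edges with probability $p^M$. We always use this description.

\begin{lemma}\label{lem:sparse}
Let $(G,\rho)$ be a bounded degree unimodular random rooted graph with i.i.d.\ uniform vertex labels, let $\eps>0$, and let $r_1\le r_2\le\cdots$ be positive integers. There are disjoint invariant sets $Q_1,Q_2,\ldots$ of positive density, determined by the labels, such that $Q=\bigcup_kQ_k$ has density at most $\eps$ and each vertex of $Q_k$ is at distance greater than $r_k$ from the rest of $Q$.
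\end{lemma}

\begin{proof}
Let $Q'_k$ be the set of vertices $x$ such that $x$ is the only vertex of $B(x,r_k)$ with label below $\eta_k$. Choose the $\eta_k>0$ in turn, so small that the density of $B(Q'_k,r_k)$ is at most $2^{-k}$ times the minimum of $\eps$ and the densities of $Q'_1,\ldots,Q'_{k-1}$. Then take $Q_k=Q'_k\setminus\bigcup_{j>k}B(Q'_j,r_j)$.
\end{proof}

\subsection{Criteria for percolation and uniqueness}

For independent percolation with edge probabilities $\mathbf p=(p_e)$, a vertex $x$, and a finite set $S\ni x$, define
\[
\varphi_{\mathbf p}(x,S)=\sum_{u\in S,\ v\notin S,\ u\sim v}p_{uv}\,\bP_{\mathbf p}(x\lr u\text{ in }S).
\]
The next lemma is due to Duminil-Copin and Tassion \cite{DCT}; see also \cite{BPT}. No symmetry is needed.

\begin{lemma}\label{lem:phi}
\emph{(a)} If every $x$ lies in a finite set $S$ with $\varphi_{\mathbf p}(x,S)\le1/2$, then almost surely there is no infinite cluster.

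\emph{(b)} If $\inf_S\varphi_{\mathbf p}(x,S)>0$ and $\inf_e(p'_e-p_e)>0$, then $\bP_{\mathbf p'}(x\lr\infty)>0$.
\end{lemma}

\begin{proof}
In (a), the BK inequality gives $\sup_x\bP(x\lr\infty)\le\frac12\sup_x\bP(x\lr\infty)$. For (b), take a finite set $\Lambda\ni x$ and put $f(s)=\bP_{\mathbf p+s}(x\lr\Lambda^c)$. Apply Russo's formula and condition on the set of vertices of $\Lambda$ that are not connected to $\Lambda^c$. This gives $f'(s)\ge(1-f(s))\inf_S\varphi_{\mathbf p}(x,S)$. Integrate, and let $\Lambda$ exhaust the graph.
\end{proof}

We also need a version of the uniqueness arguments of \cite{HP,LS}.

\begin{lemma}\label{lem:unique}
On a bounded degree unimodular random rooted graph $(G,\rho)$, let $\omega\subseteq\omega'$ be sets of edges and let $I$ be a nonempty set of vertices, all jointly invariant. Suppose that $I$ lies in one cluster of $\omega$. Suppose also that, given $G$, $\omega$, $I$, and possibly further invariant data, the edges outside $\omega$ belong to $\omega'$ independently, each with probability at least $\eta>0$. Then $\omega'$ almost surely has exactly one infinite cluster.
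\end{lemma}

\begin{proof}
By mass transport, no invariant rule selects a finite nonempty subset of an infinite set. Hence $I$ is infinite, and every infinite cluster $K$ of $\omega'$ has infinitely many vertices at distance $d(K,I)$ from $I$. It suffices to rule out $d(K,I)=r$ for each $r\ge1$.

Condition on the given data, and explore the $\omega'$-cluster of a vertex one edge at a time. Whenever a new vertex at distance $r$ from $I$ is reached, test next an edge from it to a vertex at distance $r-1$. Until the exploration reaches distance $r-1$, this edge has not been tested before, and so is open with conditional probability at least $\eta$. Almost surely, infinitely many such tests do not all fail.
\end{proof}

\section{Volume growth and discontinuous phase transitions}

\subsection{Walls with gates}

In this subsection and the next, $G$ is a transitive graph of degree $D$ and polynomial growth, and $p_c(G)<q<1$. Then $G$ is unimodular and one-ended, and $|B(x,r)|\asymp r^d$ for an integer $d\ge2$. Constants depend only on $G$ and $q$.

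Let $U_n(x)$ be the event that an open path joins $B(x,n/10)$ to the boundary of $B(x,n)$, and that at most one cluster of $B(x,n/2)$ meets both $B(x,n/5)$ and the boundary of $B(x,n/2)$. We use two results of Contreras, Martineau, and Tassion \cite[Proposition 1.3 and Lemma 2.1]{CMT}. First,
\begin{equation}\label{eq:CMT}
\bP_q(U_n(x))\ge1-e^{-\sqrt n}\qquad\text{for all large }n.
\end{equation}
Second, there is a constant $\kappa\geq1$ such that every minimal set of vertices separating a vertex from infinity is \textbf{$\kappa$-connected}, meaning that it is connected by jumps of length at most $\kappa$.

On $U_n(x)$, let $\cK_n(x)$ be the cluster containing the crossing. It contains every open path that meets $B(x,n/5)$ and leaves $B(x,n/2)$. Thus, for large $n$,
\begin{equation}\label{eq:glue}
\cK_n(x)=\cK_{n'}(y)\quad\text{on }U_n(x)\cap U_{n'}(y),\qquad\text{if }d(x,y)\le\kappa\text{ and }n\le n'\le n+1,
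\end{equation}
and the two crossings are joined inside $B(x,n/2)$. It follows that if $s$ is large and $\gamma$ is a path with at most $\frac12e^{\sqrt s}$ vertices, then
\begin{equation}\label{eq:tube}
\bP_q\bigl(\text{the endpoints of $\gamma$ are connected in }B(\gamma,s)\bigr)\ge e^{-Cs}.
\end{equation}
Indeed, $U_s(x)$ holds at every $x\in\gamma$ with probability at least $1/2$. Hence some pair of points, one within distance $s$ of each endpoint, is connected in $B(\gamma,s)$ with probability at least $cs^{-2d}$. The Harris inequality extends the connection to the endpoints at the cost of a factor $q^{2s}$.

For a centre $o$ and $r\ge1$, let $\Lambda_r$ be the complement of the infinite component of $G\setminus B(o,r)$. Let $\Sigma_r$ be the set of vertices of $\Lambda_r$ that have a neighbour outside $\Lambda_r$. The sets $\Lambda_r$ increase and have the following properties.
\begin{itemize}
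\item $\Sigma_r$ lies on the sphere of radius $r$ about $o$. Hence $d(\Lambda_r,\Lambda_s^c)>s-r$ for $s\ge r$. A geodesic from $o$ to $\Sigma_s$ is in $\Sigma_r$ at each time $1\le r\le s$.
\item $\Lambda_r\subseteq B(o,2r)$. Indeed, every vertex $x$ lies on a bi-infinite geodesic, and if $d(o,x)>2r$ then one half of this geodesic avoids $B(o,r)$.
\item $\Sigma_r$ is a minimal set separating $o$ from infinity, and so is $\kappa$-connected. It has diameter $2r$, as a bi-infinite geodesic through $o$ shows.
\end{itemize}

Fix $M$ so large that $\beta:=Dq^M\le\min\{q^{2d+2},\,q/4,\,(1-q)/4\}$. For $p\le q$, the probability that an open self-avoiding path of $k$ weak edges starts at a given vertex is at most $\beta^k$. Given a large integer $N$, put
\[
t=\left\lfloor\frac{\log N}{2\log(1/q)}\right\rfloor,\qquad u=\lceil\log N\rceil^3.
\]
For a centre $o$ and an integer radius $R\in[N,2N]$, the \textbf{wall} is the set of edges with both endpoints in $\Lambda_{R+t}$ but not both in $\Lambda_R$. Its \textbf{shells} are $\Sigma_{R-u}$ and $\Sigma_{R+u}$, and its \textbf{zone} is $\Lambda_{R+2u}\setminus\Lambda_{R-2u}$, a subset of $B(o,5N)$. The wall is \textbf{crossed} if an open path of wall edges joins $\Sigma_R$ to $\Sigma_{R+t}$. This must happen if $\Lambda_R$ is connected to infinity.

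\begin{lemma}\label{lem:wall}
For all large $N$, one can make some edges of each wall weak, leaving the other edges of its zone strong, so that the following hold.
\begin{enumerate}
\item[(a)] For each fixed $p<q$, the probability that the wall is crossed tends to zero as $N\to\infty$, uniformly in $o$ and $R$.
\item[(b)] At parameter $q$, the shells are connected within the zone with probability at least $1-\exp(-e^{t^{2/3}})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Sigma_{R+u}$ is $\kappa$-connected and has diameter at least $2N$, it contains at least $N/(10u)$ points $z_i$ at mutual distances greater than $10u$. Let $\sigma_i$ be a geodesic from $o$ to $z_i$, and call $\sigma_i[R,R+t]$ the $i$th \textbf{gate}. Suppose that this gate is strong and that the other wall edges near it are weak. Let $\tau_i(p)$ be the probability that its endpoints are joined by an open path of wall edges staying within distance $t$ of the gate. Then
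\begin{equation}\label{eq:tau}
N^{-1/2}\le q^t\le\tau_i(q)\le(q+2\beta)^t.
\end{equation}
For the upper bound, note that a self-avoiding path of wall edges has at most one strong continuation after a strong step, and at most two after a weak step. By induction, the expected number of open continuations of length $k$ is at most $(q+2\beta)^k$ in the first case and twice this in the second. The start of the gate falls under the first case.

By \eqref{eq:tau}, we can choose $m$ with
\[
e^{t^{3/4}}\le\sum_{i\le m}\tau_i(q)\le e^{t^{3/4}}+1.
\]
Leave the first $m$ gates strong and make all other wall edges weak.

To prove (a), we may assume $p\ge q/2$. The probability that the wall contains an open self-avoiding path of $t$ weak edges is at most $CN^d\beta^t\le C/N$. If there is no such path, a self-avoiding crossing uses exactly one of the strong gates and stays within distance $t$ of it. Suppose that it first meets this gate at $\sigma_i(R+a)$ and last meets it at $\sigma_i(R+t-b)$. Its initial and final portions consist of at least $a$ and at least $b$ weak edges, respectively. By the Harris inequality, a middle portion exists with probability at most $p^{-a-b}\tau_i(p)$. The BK inequality therefore bounds the probability of a crossing through gate $i$ by
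\[
\sum_{a,b\ge0}(\beta/p)^{a+b}\tau_i(p)\le4\tau_i(p).
\]
Write $p=q^{1+\lambda}$ with $\lambda>0$. Every increasing event $E$ depending on finitely many edges of the subdivided graph satisfies $\bP_p(E)\le\bP_q(E)^{1+\lambda}$ \cite[Theorem 2.38]{Grimmett}. Hence
\[
\sum_{i\le m}\tau_i(p)\le\bigl(e^{t^{3/4}}+1\bigr)(q+2\beta)^{\lambda t}\longrightarrow0.
\]

To prove (b), let $s=\lceil\sqrt t\rceil$. The $s$-neighbourhoods of $\sigma_i[R-u,R-2s]$ and $\sigma_i[R+t+2s,R+u]$ lie in the zone and contain no wall edge. Since $u\le Ct^3$, we may apply \eqref{eq:tube} to both segments. By the Harris inequality, $\sigma_i(R-u)$ is connected to $z_i$, within the part of the zone lying in $B(z_i,3u)$, with probability at least $e^{-C's}\tau_i(q)$. These events are independent for different $i$. They all fail with probability at most $\exp(-e^{t^{3/4}-C's})$, which gives (b).
\end{proof}

\subsection{Proof of Theorem \ref{thm:critical}(1)}

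We place walls at infinitely many scales, and reserve a system of roads along which the infinite cluster can travel. Let $r_1$ be a large integer, and put $r_{j+1}=r_j^8$ and $N_j=r_j^2$. Let $t_j,u_j$ be the values of $t,u$ for $N=N_j$, and let $n_j=\lfloor u_j/4\rfloor$. Maximal separated sets below are chosen greedily using i.i.d.\ labels. All choices among finitely many possibilities are made uniformly and independently, so that the construction is invariant.

Let $V_0=V(G)$, and let $V_j$ be a maximal $r_j$-separated subset of $V_{j-1}$. Every vertex is within distance $2r_j$ of $V_j$. Join each pair of points of $V_j$ at distance at most $5r_j$ by a geodesic, and let $T_j$ be the union of these \textbf{roads}. By mass transport, $T_j$ has density at most $Cr_j^{1-d}$.

Independently for each $j$, choose a maximal $20N_j$-separated set of centres, and give each centre a uniform radius in $[N_j,2N_j]$. This defines the level-$j$ \textbf{candidate} walls, whose zones are disjoint. We \textbf{keep} the candidate centred at $o$ if, for every $i>j$, the ball $B(o,6N_j)$ meets neither $B(T_i,u_i)$ nor the zone of a level-$i$ candidate. The kept zones are pairwise disjoint. In each kept wall, choose weak edges as in the proof of Lemma \ref{lem:wall}. All remaining edges are strong. This defines $H$.

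Fix a vertex $\rho$. If $s\le N_i/2$ and $B(\rho,s)$ meets a level-$i$ zone, then $\rho\in\Lambda_{R+2u_i+s}\setminus\Lambda_{R-2u_i-s}$ for the unique level-$i$ centre within distance $6N_i$ of $\rho$. This confines $R$ to an interval of length $4u_i+2s$, so that
\[
\mathbb P\bigl(B(\rho,s)\text{ meets a level-$i$ zone}\bigr)\le C(s+u_i)/N_i.
\]
In particular, the weak edges have density at most $\eps$ when $r_1$ is large. Also, for $i>j$,
\[
\mathbb P\bigl(B(\rho,7N_j+u_i)\text{ meets }T_i\bigr)\le Cr_i^{d/4}r_i^{1-d}\le Cr_i^{-1/2}.
\]
By Borel--Cantelli, the following almost surely holds for all large $j$:
\begin{equation}\label{eq:typical}
\text{for all $i>j$, \ $B(\rho,4r_{j+1})$ meets no level-$i$ zone and $B(\rho,7N_j+u_i)$ misses $T_i$.}
\end{equation}

The events that a level-$j$ centre lies within distance $N_j$ of $\rho$ are independent, and their probabilities are bounded below. Infinitely many of them occur, and by \eqref{eq:typical} all but finitely many of the corresponding candidates are kept. A connection from $\rho$ to infinity would cross all these walls. By Lemma \ref{lem:wall}(a), this has probability zero for every $p<q$. Thus $p_c(H)\ge q$ almost surely.

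It remains to find an infinite cluster at $q$. Condition on $H$. Since $n_j\asymp(\log r_j)^3$ and $t_j\asymp\log r_j$, the bounds in \eqref{eq:CMT} and Lemma \ref{lem:wall}(b) have errors smaller than any power of $1/r_j$. By Borel--Cantelli, almost surely for all large $j$:
\begin{itemize}
\item $U_n(x)$ holds whenever $x\in B(\rho,4r_{j+1})$, $n_j\le n\le n_{j+1}$, and $B(x,n)$ has no weak edge;
\item each kept level-$j$ wall whose zone lies in $B(\rho,4r_{j+1})$ has its two shells connected.
\end{itemize}
For such a wall, the $n_j$-ball about any shell vertex lies in the zone and has no weak edge. By \eqref{eq:glue} and $\kappa$-connectedness, $\cK_{n_j}(x)$ is constant as $x$ ranges over either shell. An open path between the shells has diameter at least $2u_j$, so it lies in both of these clusters. Hence $\cK_{n_j}(x)$ is constant on the union of the shells.

Let $x_j$ be a point of $V_j$ closest to $\rho$. For large $j$, the ball $B(x_j,n_j)$ meets no kept zone: levels at least $j$ are excluded by \eqref{eq:typical}, and lower levels by the rule for keeping candidates. Approximating a geodesic by points of $V_j$, we find a path $\gamma_j$ in $T_j\cap B(\rho,3r_{j+1})$ from $x_j$ to $x_{j+1}$. For the same two reasons, the only kept zones meeting $B(\gamma_j,n_j)$ have level $j$.

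Define the \textbf{band} of a kept level-$j$ wall to be $(\Lambda_{R+u_j}\setminus\Lambda_{R-u_j})\cup\Sigma_{R-u_j}$. If $x\in\gamma_j$ lies in no band, then $B(x,n_j)$ has no weak edge. Each maximal segment of $\gamma_j$ inside a band begins and ends on the shells of that wall. Following $\gamma_j$ and using \eqref{eq:glue}, we obtain $\cK_{n_j}(x_j)=\cK_{n_j}(x_{j+1})$. Increasing $n$ one step at a time in \eqref{eq:glue} gives $\cK_{n_j}(x_{j+1})=\cK_{n_{j+1}}(x_{j+1})$. So the clusters $\cK_{n_j}(x_j)$ coincide for all large $j$. They contain paths of unbounded diameter, and therefore $H[q]$ has an infinite cluster. \qed

\subsection{Proof of Theorem \ref{thm:critical}(2)}

We first show that a unique critical infinite cluster forces a strong bound on volume growth, in a metric that is large only on a set of small density. Given $A,\delta>0$ and a set of \textbf{bad} vertices, define the \textbf{weight} of a path $\gamma=(x_0,\ldots,x_n)$, not necessarily self-avoiding, by
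\[
w(\gamma)=\exp(-2\delta n-A\,b(\gamma)),\qquad b(\gamma)=\#\{i<n:x_i\text{ is bad}\}.
\]
Weights multiply under concatenation.

\begin{lemma}\label{lem:weight}
Let $(H,\rho)$ be an ergodic unimodular random rooted graph with degrees at most $D$. Let $q=p_c(H)$ and $A=2\log(2/q)+\log(2D)$, and suppose that $H[q]$ has a unique infinite cluster. For every $\delta>0$ there are $N<\infty$ and an invariant set of bad vertices, determined by $H$ and of density at most $\delta$, such that almost surely
\[
\sum_y\ \sup_{\gamma:x\to y}w(\gamma)\le2N\qquad\text{for every vertex }x.
\]
\end{lemma}

\begin{proof}
Let $\theta(x)=\bP_q(x\lr\infty)>0$. Uniqueness and the Harris inequality give $\bP_q(x\lr y)\ge\theta(x)\theta(y)$. We choose, in this order, $a>0$, an integer $m$ with $a^2/2\ge e^{-\delta m}$, an integer $L\ge m$, a parameter $p\in[q/2,q)$, and $N\geq 1$. Put $c_0=p(a^2/2)^2$. Call $x$ \textbf{good} if
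\begin{enumerate}
\item $\theta(x)\ge a$;
\item $\bP_p(x\lr y\text{ in }B(x,L))\ge a^2/2$ for every $y\in B(x,m)$ with $\theta(y)\ge a$;
\item some $S\ni x$ with $|S|\le N$ has $\varphi_p(x,S)\le\frac12c_0p^LD^{-L-1}$.
\end{enumerate}
All other vertices are bad. The root satisfies the first condition with probability close to one if $a$ is small. It satisfies the first two with probability close to one if, in addition, $L$ is large and $p$ is close enough to $q$. Since $p<p_c$, Lemma \ref{lem:phi}(b) gives $\inf_S\varphi_p(x,S)=0$, so the third holds with probability close to one if $N$ is large. We may thus arrange that the bad vertices have density at most $\delta$.

We claim that every path $\gamma=(x_0,\ldots,x_n)$ satisfies
\begin{equation}\label{eq:hop}
\bP_p\bigl(x_0\lr x_n\text{ in }B(\gamma,L)\bigr)\ge c_0\,w(\gamma).
\end{equation}
Travel along $\gamma$ as follows. If $x_i$ is good and some $x_j$ with $i<j\le i+m$ is good, hop to the last such $x_j$. Otherwise, step to $x_{i+1}$. The starting indices $i_1<i_2<\cdots$ of the hops satisfy $i_{k+2}>i_k+m$, so there are at most $2n/m+2$ hops. Each step has a bad endpoint, so there are at most $2b(\gamma)+1$ steps. By the Harris inequality, the left side of \eqref{eq:hop} is at least $(a^2/2)^{2n/m+2}p^{2b(\gamma)+1}$, which proves the claim.

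Fix $n$. Let $\Phi(x)$ be the sum in the statement with paths restricted to length at most $n$, and let $\Phi^*=\sup_x\Phi(x)<\infty$. If $x$ is bad, then $\Phi(x)\le1+De^{-A}\Phi^*\le1+\Phi^*/2$.

Suppose that $x$ is good, and take $S$ as in the third condition. Paths ending in $S$ contribute at most $N$ to $\Phi(x)$. Split any other path at its first vertex $z$ with $B(z,L)\not\subseteq S$, and let $\bar w(z)$ be the largest weight of an initial piece that ends at $z$. By \eqref{eq:hop} and the Harris inequality, with probability at least $c_0p^L\bar w(z)$ there is an open path from $x$ whose first vertex outside $S$ lies in $B(z,L)$. Summing over $z$ gives
\[
c_0p^L\sum_z\bar w(z)\le D^{L+1}\varphi_p(x,S),
\]
so that $\sum_z\bar w(z)\le1/2$ and $\Phi(x)\le N+\Phi^*/2$. Hence $\Phi^*\le2N$, and we let $n\to\infty$.
\end{proof}

We now prove part 2 of the theorem. We may assume that $(H,\rho)$ is ergodic. Suppose that it has an infinite cluster at criticality. Then it is invariantly amenable and the cluster is unique, so Lemma \ref{lem:weight} applies.

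For every $\delta>0$ and $R\ge1$, there is almost surely a finite nonempty set $F$ such that
\begin{equation}\label{eq:folner}
B(F,R)\text{ contains at most }2\delta|F|\text{ bad vertices}.
\end{equation}
To see this, use hyperfiniteness to take an invariant partition into finite sets, and let $F$ be the part containing $\rho$. By mass transport, the expected proportion of bad vertices in $F$ is at most $\delta$, while $\mathbb E\bigl[|B(F,R)\setminus F|/|F|\bigr]$ can be made arbitrarily small. So a suitable $F$ exists with positive probability, and hence almost surely by ergodicity.

Fix a realisation of $H$ for which the lemma and \eqref{eq:folner} hold for all rational $\delta$ and all $R$, and which is amenable, as it almost surely is by hyperfiniteness. Fix a rough isometry $f:G\to H$. Constants may now depend on $f$, but not on $\delta$ or $n$. Amenability is preserved by rough isometries of bounded degree graphs, so $G$ is amenable and therefore unimodular \cite{SW}.

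For $x\in V(G)$, choose a uniform vertex of $B_G(x,n)$ and a uniform geodesic $\pi_x$ from $x$ to it. Mass transport in $G$ gives
\[
\sum_x\mathbb P(y\in\pi_x)\le n+1\qquad\text{for every }y\in V(G).
\]
Joining the images of consecutive vertices by geodesics turns $\pi_x$ into a path $\gamma_x$ in $H$ of length at most $Cn$. Take $F$ as in \eqref{eq:folner}, with $R$ a large constant multiple of $n$. Let $F'$ be the set of $x$ with $d(f(x),F)\le C$, where $C$ is large enough that $|F'|\ge c|F|$. The paths $\gamma_x$ with $x\in F'$ stay in $B(F,R)$, and each vertex of $H$ is within bounded distance of the images of boundedly many vertices of $G$. Hence
\[
\sum_{x\in F'}\mathbb E\,b(\gamma_x)\le Cn\,\delta|F|.
\]
Some $x\in F'$ thus has $\mathbb E\,b(\gamma_x)\le C\delta n$. By Markov's inequality, for at least half of the vertices $y\in B_G(x,n)$ there is a path from $f(x)$ to $f(y)$ of weight at least $e^{-C\delta n}$. Lemma \ref{lem:weight} now gives
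\[
|B_G(x,n)|\le CNe^{C\delta n}\qquad\text{for all }n\geq1.
\]
Since $N$ does not depend on $n$ and $\delta$ is arbitrary, $G$ has subexponential growth. This is a contradiction. \qed

\section{Cost and uniqueness}

\subsection{Graphings that withstand erasures}

In this section a \textbf{relation} is a measure preserving countable Borel equivalence relation on a nonatomic standard probability space $(\Omega,\mu)$. Null sets are discarded without comment. A \textbf{graphing} of a relation is a Borel graph whose components are the classes; we allow parallel edges. The measure $|L|$ of a Borel set of edges is half of its average degree, and the cost of the relation is the infimum of the measures of its graphings. We use two standard facts about an ergodic relation $\cR$.
\begin{itemize}
\item If $\cR$ has cost one and $\mu(A)>0$, then $\cR|_A$ has graphings of measure arbitrarily close to $\mu(A)$. That is, it has cost one after normalisation \cite[Proposition II.6]{Gab}.
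\item $\cR$ contains the orbit relation of a free ergodic action of $\Z^2$. This follows from the existence of an ergodic hyperfinite subrelation and Dye's theorem \cite[Section 3]{Kechris}.
\end{itemize}

\begin{lemma}\label{lem:place}
Let $\cS$ be an ergodic relation. Let $J\subseteq\Omega\times\N$ be a Borel set of \textbf{items}, of total measure $|J|$, and give each item a finite \textbf{forbidden} subset of $\Omega$ in a Borel way. If $\mu(P)\ge|J|$, then there is a Borel injection sending each item $(x,i)$ to a point of $P$ that lies in the class of $x$ and is not forbidden. Its image has measure $|J|$.
\end{lemma}

\begin{proof}
Write $\cS$ as the union of the graphs of Borel bijections $g_1,g_2,\ldots$. Go through the pairs $(i,k)$ in some order. Send each unplaced item $(x,i)$ to $g_kx$ whenever this point is in $P$, unused, and not forbidden. This assignment preserves measure. If a positive measure of items were left over, then the unused part of $P$ would have positive measure, and so would meet almost every class in an infinite set. The leftover items would then have been placed.
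\end{proof}

A graphing of measure close to one consists mostly of long paths, which percolation destroys. The main step towards Theorem \ref{thm:cost} is to find graphings whose robustness is uniform.

\begin{proposition}\label{prop:robust}
There is an absolute constant $p_0<1$ with the following property. Every ergodic relation $\cR$ of cost one has a graphing of degree at most $5$ that contains a spanning family of disjoint copies of $\Z^2$, called \textbf{sheets}, such that for every $p\ge p_0$ the infinite clusters of all the sheets in a class almost surely lie in a single cluster.
\end{proposition}

\begin{proof}
Let the sheets be the orbits of a free ergodic $\Z^2$-action whose orbit relation $\cS$ is contained in $\cR$. We will add further edges, called \textbf{links}, no two of which share an endpoint. A link \textbf{works} if it is open and each of its endpoints lies in the infinite cluster of its own sheet. Choose $p_0$ so that a link fails to work with probability at most $1/10$. By monotonicity, it suffices to treat $p=p_0$.

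Take a set $A$ of measure $1/8$ and a graphing $L_0$ of $\cR|_A$ with $|L_0|\le1/4$. Since $A$ meets every sheet, the sheets and $L_0$ together generate $\cR$. Orient each $e\in L_0$ from $e^-$ to $e^+$. By Lemma \ref{lem:place}, we can move the endpoints within their sheets so that they are all distinct.

At stage $j\ge1$ we will partition $L_0$ into \textbf{chains} $(e_1,\ldots,e_{2^j})$ in which $e_i^+$ and $e_{i+1}^-$ always lie in the same sheet. For each chain we add a \textbf{check link} from the sheet of $e_1^-$ to the sheet of $e_{2^j}^+$. The check links of stage $j$ have measure $2^{-j}|L_0|$. The endpoints of all links thus have total measure at most $4|L_0|\le1$, so there is room to keep them distinct.

Say that $e\in L_0$ is \textbf{recovered} at stage $0$ if it works. It is recovered at stage $j$ if either it was recovered at stage $j-1$, or all other links of its stage-$j$ chain were recovered at stage $j-1$ and the check link of that chain works. If $e$ is recovered, then the infinite clusters of the sheets of $e^-$ and $e^+$ are connected. This follows by induction, going the other way round the cycle of sheets formed by the chain and its check link. Let $\cF_j(e)$ be the event that $e$ is not recovered at stage $j$. We will arrange that
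\begin{equation}\label{eq:recover}
\bP(\cF_j(e))\le\delta_j:=2^{-j}/10\qquad\text{for all }e\in L_0.
\end{equation}
Every link of $L_0$ is then almost surely recovered at some stage, which proves the proposition.

The case $j=0$ holds by the choice of $p_0$. Suppose that the stages before $j$ have been built, and let $\eta=2^{-j}\delta_{j-1}/5$. The event $\cF_{j-1}(e)$ is determined by which links work among a set of bounded size. Let $\cD(e)$ be the set of endpoints of these links. Each point lies in only finitely many of the sets $\cD(e)$.

The event that a point lies in the infinite cluster of its sheet is approximated, as $r\to\infty$, by the event that it is connected within its sheet to distance $r$. The error does not depend on the point. Call two sets \textbf{far apart} if no sheet contains a point of each at distance at most $2r$. For sets that are far apart, the approximating events are independent. We can therefore fix $r$ so large that
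\begin{align*}
\bP(\cF_{j-1}(e)\cap\cF_{j-1}(e'))&\le\delta_{j-1}^2+\eta&&\text{if $\cD(e)$ and $\cD(e')$ are far apart},\\
\bP(\cF_{j-1}(e)\cap\{c\text{ fails to work}\})&\le\delta_{j-1}/10+\eta&&\text{if $c$ is a link far apart from $\cD(e)$}.
\end{align*}

Split $L_0$ into $2^j$ Borel parts of equal measure, and let the first part supply the first links of the chains. Given the partial chains $(e_1,\ldots,e_i)$, regard each as an item located at $e_i^+$. Apply Lemma \ref{lem:place} to $\cS$, with $P$ the set of tails of the links in part $i+1$. Forbid the tails of the finitely many links $e'$ for which $\cD(e')$ is not far apart from some $\cD(e_k)$ with $k\le i$. Since the measures agree, this extends every partial chain and uses up part $i+1$. When the chains are complete, apply the lemma again to place the endpoints of each check link at unused points, far apart from $\cD(e)$ for every $e$ in its chain. A union bound now gives
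\[
\bP(\cF_j(e))\le2^j\delta_{j-1}^2+\frac{\delta_{j-1}}{10}+2^j\eta=\Bigl(\frac15+\frac1{10}+\frac15\Bigr)\delta_{j-1}=\delta_j,
\]
which is \eqref{eq:recover}.
\end{proof}

We will replace the edges of these graphings by finite graphs that switch on just above $q$.

\begin{lemma}\label{lem:switch}
For each $q\in(0,1)$ there is $\Delta<\infty$ such that the following holds. For every $p\in(q,1)$, there is a finite connected graph of degree at most $\Delta$, with two marked \textbf{terminals}, in which the terminals are connected with probability at most $1/10$ at parameter $q$ and at least $p_0$ at parameter $p$.
\end{lemma}

\begin{proof}
Let $\eta=(1-p_0)/8$. Replacing every edge of a graph by $m$ parallel paths of length two changes the parameters $q$ and $p$ to $a=1-(1-q^2)^m$ and $a'=1-(1-p^2)^m>a$. Choose $m$, depending only on $q$, so that the infinite cluster of $\Z^2[a]$ has density greater than $\sqrt{1-\eta}$. It suffices to find a graph of degree at most $5$ that works for $a$ and $a'$.

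Take $\ell$ large and let $n=\lfloor a^{-\ell}/10\rfloor$. Choose $n$ vertices of $\Z^2$. By uniqueness and the Harris inequality, there is a box within which each of them is connected to the origin with probability at least $1-\eta$ at parameter $a'$. Take two copies of the box, with their origins as terminals, and join the two copies of each chosen vertex by a path of length $\ell$.

At parameter $a$, the terminals are connected with probability at most $na^\ell\le1/10$. At parameter $a'$, Markov's inequality shows that with probability at least $1-4\eta$, at least $n/2$ of the paths have both ends connected to the terminals within the boxes. Given this, none of these paths is open with probability at most $\exp(-n(a')^\ell/2)$. This is less than $4\eta$ for large $\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cost}}

Since uniformly subcritical parameters exist, (iii) implies (ii).

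We recall from \cite{Lyons} why (ii) implies (i). Let $H$ have degrees at most $D$ and satisfy $p_c=p_u$. Given $\eta>0$, choose $p<p'\le p+\eta$, as invariant functions of $H$, such that $H[p]$ has only finite clusters and $H[p']$ has a unique infinite cluster $I$. Use the monotone coupling. Take a uniform spanning tree of each $p$-cluster, together with all edges that are $p'$-open but not $p$-open. For each finite $p'$-cluster, add one edge from a vertex closest to $I$ to a neighbour that is closer still. This graph is connected. Each $p$-cluster $K$ accounts for $|K|-1$ tree edges and at most one added edge. By mass transport, the cost is at most $1+D\eta/2$.

Now assume (i), and fix $q$ and $\eps$ as in (iii). Give $G$ i.i.d.\ uniform labels, and sample, conditionally independently, a sequence of rewirings whose expected degrees tend to $2$. The labelled graph is ergodic, so almost every ergodic component of the joint law has the same labelled marginal. In each component, every rewiring has expected degree at least $2$. By Fatou's lemma, the infimum of these expected degrees is $2$ in almost every component. Fix such a component. Rerooting defines an ergodic relation $\cR$ of cost one on the space of decorated rooted graphs. Its classes are identified with $V(G)$, and each of its graphings defines a rewiring of $G$.

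Choose $p_k\downarrow q$. Let $J_k$ be the graph given by Lemma \ref{lem:switch} for $p_k$, and let $|J_k|$ be its number of vertices. Choose increasing $r_k$ with
\begin{equation}\label{eq:rk}
20|J_k|\,\psi_q(r_k)\le1/2,
\end{equation}
and take the sets $Q_k$ and $Q$ from Lemma \ref{lem:sparse}. Choose $A_k\subseteq Q_k$ with $0<(1+5|J_k|)\mu(A_k)\le\mu(Q_k)$. Apply Proposition \ref{prop:robust} to $\cR|_{A_k}$, and replace each edge of the resulting graphing by a copy of $J_k$ whose terminals are the endpoints of that edge. By Lemma \ref{lem:place}, the non-terminal vertices of these copies can be placed at distinct points of $Q_k\setminus A_k$ in the same class. Call the resulting graph \textbf{layer} $k$. The layers are vertex-disjoint.

Let $H$ be the union of $G$ and all the layers. Every degree has increased by at most $5\Delta$, and only vertices of $Q$ meet new edges.

Let $p>q$, and choose $k$ with $p_k<p$. In $H[p_k]$, the copies of $J_k$ connect their terminals independently, each with probability at least $p_0$. Proposition \ref{prop:robust} therefore provides a nonempty invariant set of vertices lying in one cluster of $H[p_k]$. By Lemma \ref{lem:unique}, $H[p]$ has a unique infinite cluster. Thus $p_u(H)\le q$.

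It remains to show that $H[q]$ has no infinite cluster. In layer $k$ alone, connections between terminals form a percolation with parameter at most $1/10$ on a graph of degree at most $5$. The cluster of a terminal therefore contains at most $2$ terminals in expectation. It follows that the cluster of any vertex within layer $k$ has expected size at most $20|J_k|$. Neither $G[q]$ nor any single layer has an infinite cluster.

An infinite open self-avoiding path would thus have to alternate infinitely often between edges of $G$ and edges of layers. For some $v_0\in Q$ and every $n$, there would be vertices $v_0,w_0,v_1,w_1,\ldots,v_n$ in $Q$, with $w_i\ne v_{i+1}$, for which the connections
\[
v_i\lr w_i\text{ in the layer of }v_i,\qquad w_i\lr v_{i+1}\text{ in }G\qquad(0\le i<n)
\]
occur disjointly. If $v_i\in Q_k$, then $w_i\in Q_k$, and so $d_G(w_i,v_{i+1})>r_k$. By the BK inequality and \eqref{eq:rk}, the expected number of such sequences from a given $v_0$ is at most $2^{-n}$. Hence $p_c(H)\ge q$. Since $p_c\le p_u$, this proves (iii). \qed

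\subsection{Proof of Theorem \ref{thm:product}}

Let $D$ be the degree of $X\times Y$, and choose $M$ with $Dq^M<1/2$. We call the sets $\{v\}\times Y$ \textbf{fibres}. To \textbf{strengthen} a fibre with intensity $s$ is to make each of its edges strong independently with probability $s$. All other edges will be weak. We average over these choices, so that at parameter $p$ the edges of the fibre are open independently with probability $sp+(1-s)p^M$.

Consider first the \textbf{one-fibre model}, in which a single fibre is strengthened, and let $x$ be a vertex of that fibre. At parameter $q$, consider the set of $s\in[0,1]$ for which $\varphi(x,S)<1/2$ for some finite $S\ni x$. This set is relatively open and downward closed, and it contains $0$. It does not contain $1$. Indeed, $\varphi(y,\{y\})<1/2$ for every $y$ off the fibre, so Lemma \ref{lem:phi}(a) would otherwise contradict $q>p_c(Y)$. The set is therefore $[0,s_*)$ for some $s_*\in(0,1]$.

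Choose $s_k\uparrow s_*$ with $s_k<s_*$, and choose a set $S_k$ that witnesses $\varphi(x,S_k)<1/2$ at intensity $s_k$. Take increasing $r_k$ with $S_k\subseteq B(x,r_k-1)$, and apply Lemma \ref{lem:sparse} to $X$. For each $k$ and each $v\in Q_k$, strengthen the fibre over $v$ with intensity $s_k$. This defines the subdivision $H$. Condition on the sets $Q_k$. At parameter $q$, the hypothesis of Lemma \ref{lem:phi}(a) holds, using a translate of $S_k$ at vertices over $Q_k$ and a singleton elsewhere. Thus $p_c(H)\ge q$.

Let $p>q$, and choose $p'\in(q,p)$ with $D(p')^M<1$. For large $k$, the edge probabilities of the one-fibre model with parameters $(s_k,p')$ exceed those with parameters $(s_*,q)$ by a uniform amount. By Lemma \ref{lem:phi}(b) and ergodicity under translations of $Y$, the former model almost surely has an infinite cluster.

This cluster is unique. To see this, form a graph $Y^+$ by adding to the strengthened fibre an edge between each two of its vertices that are joined by an open path using no edge of that fibre. Since $D(p')^M<1$, such paths form clusters of finite expected size, so $Y^+$ has finite expected degree. Its law is invariant under an amenable group, so it is invariantly amenable. Declaring the added edges open gives an insertion-tolerant percolation on $Y^+$, whose infinite clusters correspond bijectively to those of the one-fibre model. There is therefore at most one.

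Couple the full model at $p'$ with the one-fibre models at all $v\in Q_k$, using one uniform variable for each edge. The full configuration contains each one-fibre configuration. Let $I_v$ be the infinite cluster of the model at $v$. For $v,v'\in Q_k$ and $y\in Y$, consider the event that $(v,y)\in I_v$, that $(v',y)\in I_{v'}$, and that a fixed path in $X$ from $v$ to $v'$ is open in $X\times\{y\}$. It has positive probability by the Harris inequality. By ergodicity, it almost surely occurs for some $y$. Hence $\bigcup_{v\in Q_k}I_v$ lies in a single cluster at parameter $p'$, and Lemma \ref{lem:unique} gives a unique infinite cluster at parameter $p$. Letting $p\downarrow q$ along a sequence, we conclude that $p_u(H)\le q$ almost surely. \qed

\end{document}
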